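# Exponential mixing for hyperbolic potentials, and a characterization of these potentials for Viana maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Oliveira and Santana stated that a hyperbolic Hölder potential of a continuous map has a finite, nonzero number of ergodic equilibrium states. We bound this number by a packing number of the phase space. When the pressure gap exceeds the tail entropy, which is automatic for $C^\infty$ maps, we prove existence, exponential mixing, the central limit theorem and local analyticity of the pressure. No assumption is made on the critical set or on the size of the potential. The threshold is sharp: at equality there may be no equilibrium state, so the original statement needs a correction. For Viana maps, we prove that a Hölder potential is hyperbolic exactly when its ergodic equilibrium states have positive Lyapunov exponents. Exponential mixing there was previously known only for small potentials.

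## 1. Introduction

### 1.1. Setting

Throughout, $M$ is a compact, locally connected metric space, $f:M\to M$ is continuous, and $\phi$ is Hölder with finite pressure $P(\phi)$. We write $P_\mu=h_\mu(f)+\int\phi\,d\mu$, and $P(\phi,Z)$ for the relative pressure of $Z\subset M$ [Pe]. The Bowen metric and its balls are $\operatorname{dist}_n$ and $B_n(x,\delta)$.

Fix $0<\sigma<1$ and $\varepsilon>0$. A **branch** of length $|g|=n\ge1$ over an open set $B$ is a map $g:B\to M$ such that $f^n\circ g=\mathrm{id}$ and, for $0\le j<n$, the map $f^j\circ g$ is $\sigma^{n-j}$-Lipschitz with open image.

The integer $n$ is a **hyperbolic time** for $x$ if some branch of length $n$ over $B(f^nx,\varepsilon)$ sends $f^nx$ to $x$. Let $H=H(\sigma,\varepsilon)$ be the set of points whose hyperbolic times have positive upper density. The potential is **$(\sigma,\varepsilon)$-hyperbolic** if
$$P(\phi,H^c)<P(\phi).$$

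This is the setting of [AOS], with two conventions. We require the images of branches to be open, which is automatic on manifolds without boundary. We assume local connectedness instead of connectedness; the nested-ball construction on which [AOS] relies needs small balls to be connected (see [PV, §3]).

Let $\Gamma_\delta(x)$ be the set of points whose forward orbit stays within distance $\delta$ of that of $x$. Put $h^*(\delta)=\sup_x h_{\rm top}(f,\Gamma_\delta(x))$. The **tail entropy** is $h^*(f)=\lim_{\delta\to0}h^*(\delta)$. It vanishes for $C^\infty$ maps [Bu]. Define:

- $\kappa(f)=0$ if $f$ is locally injective, or is a $C^1$ map of a compact Riemannian manifold with $\sup_y\#f^{-1}(y)<\infty$;
- $\kappa(f)=h^*(f)$ otherwise.

### 1.2. Previous results

Ramos and Viana [RV] treated hyperbolic potentials of local homeomorphisms. Theorem A of [AOS] asserts existence and finiteness of ergodic equilibrium states when critical points are allowed. It gives no statistical properties.

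Pinheiro and Varandas [PV] proved uniqueness of the expanding equilibrium state for strongly transitive maps with non-degenerate critical set. For Viana maps of base degree $d$, they obtain a unique equilibrium state whenever $\max_\mu\int\phi\,d\mu<P(\phi)-\log d$. Li [Li] obtained uniqueness and an upper large deviation bound for potentials of small oscillation.

Afonso, Ramos and Siqueira [ARS] proved exponential mixing and analyticity for hyperbolic potentials of topologically exact local diffeomorphisms. They assume a domination condition and small variation of the potential.

Delplanque and Li [DL] proved exponential mixing for $C^\infty$ maps satisfying an entropy inequality, including $C^\infty$ Viana maps. Their results cover the measure of maximal entropy and potentials of sufficiently small supremum norm.

### 1.3. New results

An invariant measure is **exact with period $p$** if it equals $\frac1p\sum_{r<p}m_r$, where the $m_r$ are distinct probabilities, cyclically permuted by $f$, and exact for $f^p$. It is **exponentially mixing up to its period** if, in addition, for each $\alpha\in(0,1]$ there are $C>0$ and $\theta<1$ with
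$$\Big|\int u\cdot v\circ f^{pn}\,dm_r-\int u\,dm_r\int v\,dm_r\Big|\le C\theta^n\|u\|_{C^\alpha}\|v\|_\infty .$$

**Theorem A.** *Let $\phi$ be $(\sigma,\varepsilon)$-hyperbolic.*

1. *The number of ergodic equilibrium states is at most the largest cardinality of a subset of $M$ with pairwise distances at least $\varepsilon$. Each of them gives full measure to $H$ and is exact with a finite period. If $f$ is topologically exact, there is at most one, and its period is $1$.*

2. *Suppose that*
$$P(\phi,H^c)+\kappa(f)<P(\phi),\tag{1}$$
*which is no further restriction when $\kappa(f)=0$. Then:*
   - *An equilibrium state exists.*
   - *Every ergodic equilibrium state is a factor of a Young tower with exponential tails. It is exponentially mixing up to its period and satisfies the central limit theorem, possibly with zero variance, for Hölder observables.*
   - *For Hölder $u$, the function $t\mapsto P(\phi+tu)$ is, near $0$, the maximum of finitely many real-analytic functions. It is real-analytic near $0$ if the equilibrium state of $\phi$ is unique.*

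**Theorem B.** *There is a topologically exact continuous map of $[0,1]$ with entropy $\log8$ such that $P(0,H(\frac12,\frac18)^c)=0$ and there is no measure of maximal entropy. For this map and $\phi=0$, the two sides of (1) are equal.*

So (1) is sharp, and the existence assertion of [AOS, Theorem A] is false as stated in the arXiv version. The proof there uses a bound on the mean inducing time that is uniform over all expanding measures [AOS, Theorem 2.2]. Such a bound needs a uniform frequency of hyperbolic times, which the definition of $H$ does not provide. Our main step, Proposition 5.2, derives the needed uniformity from (1).

A Viana map $f$ (see §8) is semiconjugate to $E(s)=ds \bmod 1$ by a map $\pi$. Put
$$P_0(\phi)=\sup_\mu\Big\{h_{\pi_*\mu}(E)+\int\phi\,d\mu\Big\}\le P(\phi),$$
where the supremum is over $f$-invariant probabilities.

**Theorem C.** *For a $C^3$ Viana map and a Hölder potential $\phi$, the following are equivalent.*

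1. *Every ergodic equilibrium state has two positive Lyapunov exponents.*
2. *$P_0(\phi)<P(\phi)$.*
3. *$\phi$ is $(\sigma,\varepsilon)$-hyperbolic for some $\sigma,\varepsilon$, in the adapted metric of §8, which is bi-Lipschitz equivalent to the usual one.*

*When they hold, the equilibrium state is unique, is exponentially mixing with period $1$, and satisfies the central limit theorem. Moreover, $t\mapsto P(\phi+tu)$ is real-analytic near $0$ for every Hölder $u$.*

*The conditions hold if $\max_\mu\int\phi\,d\mu<P(\phi)-\log d$. They also hold if $\phi=u\circ\pi+v$, with $u$ an arbitrary Hölder function on the circle and $\sup v-\inf v<\frac12\log2$.*

Thus, for Viana maps, exponential mixing extends from the small potentials of [DL] to the whole range above from [PV], and to all Hölder potentials with expanding equilibrium states. These include potentials of arbitrarily large oscillation. Theorem C is a two-dimensional analogue of a theorem of Inoquio-Renteria and Rivera-Letelier on rational maps [IR]. We make no claim about the general entropy criterion of [DL].

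## 2. Preliminaries

### 2.1. Lower bounds for pressure

**Lemma 2.1.**

(a) *Let $m$ be a Borel probability, $Z$ a set of positive outer measure, and $\delta>0$. If every $z\in Z$ satisfies $m(B_n(z,\delta))\le e^{S_n\phi(z)-\gamma n}$ for all large $n$, then $P(\phi,Z)\ge\gamma$.*

(b) *If $\mu$ is ergodic and $P_\mu>P(\phi,H^c)$, then $H^c$ is $\mu$-null.*

(c) *Let $Y\ne\emptyset$. Suppose each $y\in Y$ has an $(N,\delta)$-separated set $F(y)\subset Y\cap f^{-N}y$ with $\sum_{F(y)}e^{S_N\phi}\ge A$. Then $P(\phi)\ge\frac1N\log A$.*

*Proof.* (a) The bound holds for all $n\ge n_0$ on some $Z'\subset Z$ of positive outer measure. A Bowen ball of radius at most $\delta/2$ and order $n$ that meets $Z'$ at $z$ lies in $B_n(z,\delta)$. So the sums defining $P(\phi,Z)$, at exponent $\gamma$ and orders at least $n_0$, are bounded below by the outer measure of $Z'$.

(b) The Brin–Katok formula [BK] says that $\lim_{\delta\to0}\liminf_n-\frac1n\log\mu(B_n(z,\delta))=h_\mu$ almost everywhere. If $H^c$ had positive outer measure, Birkhoff's theorem and (a) would give $P(\phi,H^c)\ge P_\mu$.

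(c) Iterating $F$ gives $(kN,\delta)$-separated sets of total weight at least $A^k$. ∎

### 2.2. A reduction

Choose $\ell$ with $\sigma^\ell\le1/8$. Replace $f$ by $(x,i)\mapsto(fx,i+1)$ on $M\times\mathbb Z/\ell$, placing the copies of $M$ at mutual distance greater than $\operatorname{diam}M+\varepsilon$.

This preserves hyperbolic times, $\kappa$, $P(\phi)$ and $P(\phi,H^c)$. Every ergodic measure has ergodic lifts. They have the same value of $P_\mu$ and differ by rotations of $\mathbb Z/\ell$.

In §§2–6 we work with this extension unless stated otherwise, and normalize $P(\phi)=0$. We gain the following property.

(★) *A branch $g$ over a ball $B$ of radius at most $\varepsilon$ with $g(B)\cap B\ne\emptyset$ is $\frac18$-Lipschitz.*

### 2.3. Charts

A branch is a homeomorphism onto an open set. Restrictions of branches to open sets, compositions of branches, and the maps $f^jg$ with $j<|g|$ are again branches.

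We often use **unique continuation**: two branches $g,g'$ of the same length over $B$ that agree at a point of a connected subset of $B$ agree on that subset. Indeed, their coincidence set is closed in $B$ and equals the open set $g^{-1}(g'B)$.

The next lemma is a version of the nice sets of Rivera-Letelier [R] and the nested sets of Pinheiro [Pi].

**Lemma 2.2.** *Let $B=B(x,4r)$ with $4r\le\varepsilon$. There is a connected open set $U$, with $x\in U\subset B(x,2r)$, such that every branch $g$ over $B$ with $g(U)\cap U\neq\emptyset$ satisfies $g(U)\subset U$ and $g(B)\subset B$.*

*Proof.* Take a connected open $W$ with $x\in W\subset B(x,r)$. In this proof, count the identity as a branch of length $0$. Call a finite family of branches over $B$ *linked* if it contains the identity and the intersection graph of the sets $g(W)$ is connected.

We show by induction on cardinality that all the sets $g(W)$ of a linked family lie in $B(x,2r)$. Remove the identity, and let $\mathcal F$ be a component of the remaining graph. Then $X=\bigcup_{g'\in\mathcal F}g'(W)$ meets $W$.

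Let $g\in\mathcal F$ have minimal length $m$. The family $f^m\mathcal F$ is linked and smaller, so $f^mX\subset B(x,2r)$. If $g'\in\mathcal F$ and $g'(W)$ meets $g(B)$, then $g'$ and $g\circ f^mg'$ agree at a point of $W$, hence on $W$. Propagating this along the graph, starting from $g$, gives $X\subset g(B(x,2r))$. By (★), $\operatorname{diam}X\le r/2$. Hence $X\subset B(x,2r)$.

Let $U$ be the union of the sets $g(W)$ over all linked families. It is open and connected. By (★), a branch over $B$ whose image meets $U$ has image of diameter at most $r$, so it maps $B$ into $B$.

Suppose that $g(U)$ meets $U$. Then $gg_1(W)$ meets $g_2(W)$ for members $g_i$ of linked families $\mathcal F_i$. For any linked $\mathcal F_3$, the family $\mathcal F_2\cup g\mathcal F_1\cup g\mathcal F_3$ is linked. Hence $g(U)\subset U$. ∎

Fix $\rho\in(0,\varepsilon)$. A **chart** is a pair $(U,B)$ as in Lemma 2.2 with $\operatorname{diam}B<\min(\rho,\varepsilon-\rho)$. We usually denote it by $U$. Fix finitely many charts whose sets $U$ cover $M$, and call them **basic**.

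Let $(\hat M,\hat f)$ be the natural extension, with points $\hat x=(x_n)_{n\in\mathbb Z}$, and let $\hat\mu$ denote the lift of $\mu$. Define the Borel set
$$\hat U=\{\hat x:\ x_0\in U\text{ and, for all }n\ge1,\ x_{-n}\in g(U)\text{ for a branch $g$ of length $n$ over }B\}.$$
We say that $U$ **carries** an ergodic measure $\mu$ if $\hat\mu(\hat U)>0$.

Let $G_n$ be the set of $x$ such that, for some $\rho'>\rho$, a branch of length $n$ over $B(f^nx,\rho')$ sends $f^nx$ to $x$. It is open, and $f(G_{n+1})\subset G_n$. Put $\hat G=\{\hat x:x_{-n}\in G_n\text{ for all }n\ge1\}$. Then
$$\hat\mu(\hat G)=\lim_n\mu(G_n),\qquad \hat G\cap\{x_0\in U\}\subset\hat U\quad\text{for every chart }U.\tag{2}$$

If $n\ge L$ is a hyperbolic time for $x$, then $f^{n-L}x\in G_L$. So for ergodic $\mu$, the upper density of hyperbolic times is almost surely at most $\hat\mu(\hat G)$. In particular, if $\mu(H)=1$, then $\hat\mu(\hat G)>0$ and some basic chart carries $\mu$.

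## 3. The induced shift

This section does not use hyperbolicity of $\phi$. Fix a chart $(U,B)$ that carries some measure.

### 3.1. Coding

A **loop** is a branch $g$ over $B$ with $g(U)\cap U\ne\emptyset$. We identify loops of the same length that agree on $U$. By Lemma 2.2, loops can be composed. By unique continuation, distinct loops of the same length map $\overline U$ to disjoint compact sets.

Suppose that $g(U)$ meets $g'(U)$ and $|g|<|g'|$. Then $k=f^{|g|}g'$ is a loop, and $g'=gk$. Let $\mathcal A$ be the set of loops that are not compositions of shorter loops. It follows that the open sets $a(U)$, $a\in\mathcal A$, are pairwise disjoint. Hence $\mathcal A$ is countable, and every loop $g$ is a unique word in $\mathcal A$. Write $[g]$ for the corresponding cylinder.

Let $T$ be the shift on $\mathcal A^{\mathbb Z}$. For $y\in\overline U$, set
$$\Pi(a)=\lim_n a_0a_1\cdots a_n(y),\qquad \tau(a)=|a_0|,\qquad \Phi(a)=S_{\tau(a)}\phi(\Pi a).$$
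The limit does not depend on $y$.

For $\hat x\in\hat U$, we have $\hat f^n\hat x\in\hat U$ if and only if $x_0\in g(U)$ for a loop $g$ of length $n$. So, on points returning infinitely often in both directions, the first return map to $\hat U$ is Borel conjugate to $T$ on
$$\Sigma=\{a:\Pi(T^na)\in U\text{ for all }n\in\mathbb Z\}.$$
The return time is $\tau$. Hence the measures $\mu$ carried by $U$ correspond bijectively to the ergodic measures $\nu$ on $\Sigma$ with $\int\tau\,d\nu<\infty$. The formulas of Kac and Abramov give
$$\int\tau\,d\nu=\frac1{\hat\mu(\hat U)},\qquad h_\nu(T)+\int\Phi\,d\nu=P_\mu\int\tau\,d\nu .\tag{3}$$

Some point of $U$ lies in the images of arbitrarily long loops. So some loop $g_*$ satisfies $g_*(\overline U)\subset U$. Every ergodic $\nu$ on $\mathcal A^{\mathbb Z}$ with $\nu[g_*]>0$ is concentrated on $\Sigma$.

### 3.2. The Gibbs measure

Put $w(g)=\min_{\overline U}\exp(S_{|g|}\phi\circ g)$, so that $w(gg')\ge w(g)w(g')$. By backward contraction, the functions $S_{|g|}\phi\circ g$ have uniformly bounded Hölder seminorms. Thus the oscillation of $\Phi$ on cylinders of length $k\ge1$ decays exponentially in $k$.

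Lemma 2.1(c) gives $\sum_{|g|=n}w(g)\le1$. Therefore $\sum_gw(g)e^{-t|g|}<\infty$ for $t>0$. By unique factorization, this series dominates the geometric series with ratio $\sum_{g\in\mathcal A^k}w(g)e^{-t|g|}$, so that ratio is less than $1$. Letting $t\to0$ gives $\sum_{g\in\mathcal A^k}w(g)\le1$. Hence $\sum_{\mathcal A}w(a)<\infty$, and the pressure $P_G=\lim\frac1k\log\sum_{\mathcal A^k}w$ of $\Phi$ is at most $0$.

We use the Ruelle–Perron–Frobenius theorem for summable Hölder potentials on a countable full shift [MU, Ch. 2], [S]. It says the following.

- The transfer operator of $\Phi$ on bounded Hölder functions on $\mathcal A^{\mathbb N}$ has a spectral gap, with simple leading eigenvalue $e^{P_G}$. Its eigenfunction $h$ is bounded away from $0$ and $\infty$.
- Put $\gamma=e^{\Phi-P_G}h/(h\circ T)$ and $\mathcal Lu(\omega)=\sum_a\gamma(a\omega)u(a\omega)$. Then $\mathcal L1=1$, and $\mathcal L^nu\to\int u\,d\nu_\Phi$ uniformly for bounded Hölder $u$.
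- The measure $\nu_\Phi$ is invariant and ergodic, has Jacobian $1/\gamma$, and satisfies $\nu_\Phi[g]\asymp w(g)e^{-kP_G}$ for $g\in\mathcal A^k$.

**Lemma 3.1.** *Suppose $\mu_k$ are ergodic, $P_{\mu_k}\to0$, and $\hat\mu_k(\hat U)\ge\theta>0$. Then $P_G=0$, and the induced measures $\nu_k$ converge to $\nu_\Phi$ on cylinders. Moreover, $\nu_\Phi$ corresponds to an equilibrium state carried by $U$.*

*In particular, any equilibrium state carried by $U$ induces $\nu_\Phi$.*

*Proof.* We use Pinsker's inequality as in [K]. Let $\int\tau\,d\nu<\infty$. By Jensen's inequality, $H_\nu(\mathcal A)\le-\sum_a\nu[a]\log w(a)<\infty$. So $h_\nu$ is the conditional entropy of $a_0$ given $\omega=a_1a_2\cdots$. Consequently
$$D(\nu):=P_G-h_\nu-\int\Phi\,d\nu$$
is the mean relative entropy of the conditional law of $a_0$ with respect to $(\gamma(a\omega))_a$. Thus $D(\nu)\ge0$, and Pinsker's inequality gives $|\int(u-\mathcal Lu)\,d\nu|\le\|u\|_\infty\sqrt{2D(\nu)}$. Iterating,
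$$\Big|\int(u-\mathcal L^nu)\,d\nu\Big|\le n\|u\|_\infty\sqrt{2D(\nu)} .$$

By (3), $D(\nu_k)\to P_G\le0$. So $P_G=0$ and $D(\nu_k)\to0$. Letting $k\to\infty$ and then $n\to\infty$ proves convergence on cylinders. Fatou's lemma gives $\int\tau\,d\nu_\Phi\le1/\theta$. Finally, $\nu_\Phi[g_*]>0$ and $D(\nu_\Phi)=0$, so (3) yields an equilibrium state. For the last assertion, take a constant sequence. ∎

### 3.3. Towers

Let $\mu$ be an equilibrium state carried by $U$. It is the image of the Young tower over $(\mathcal A^{\mathbb N},\nu_\Phi)$ with height $\tau$, under the map $(a,j)\mapsto f^j\Pi(a)$. By backward contraction, Hölder functions lift to Hölder functions on the tower.

Young's theorems [Y, Theorems 1, 3, 4] concern towers with Hölder log-Jacobian, integrable height, and $\gcd\tau=1$. Such a tower is exact. If $\nu_\Phi(\tau>n)$ decays exponentially, then correlations of Hölder functions with bounded functions decay exponentially, and the central limit theorem holds.

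In general, let $q=\gcd\tau$. Apply these theorems to the $q$-th power of the tower map on the levels divisible by $q$. Projecting to the original space, we write the projection of $\mu$ as $\frac1q\sum_{r<q}f^r_*m$, with each $f^r_*m$ exact for $f^q$. It is therefore exact with period $p$, where $p\mid q$ is the least period of $m$.

If the tails are exponential, then each $f^r_*m$ mixes exponentially for $f^q$. Replacing $v$ by $v\circ f^{pi}$, $0\le i<q/p$, gives the same for $f^p$. The central limit theorem for $u$ follows from that for $S_qu$ under $m$, since shifting a Birkhoff sum by fewer than $q$ steps changes it by a bounded amount.

## 4. Proof of Theorem A(1)

**Lemma 4.1.** *Let $\mu_1,\mu_2$ be ergodic equilibrium states carried by $U_1,U_2$. If $U_2\subset f^{m_1}U_1$ and $U_1\subset f^{m_2}U_2$, then $\mu_1=\mu_2$.*

*Proof.* Otherwise choose a continuous $u$ with $\int u\,d\mu_1=0$ and $\int u\,d\mu_2=1$. Choose right inverses $b_1:U_2\to U_1$ of $f^{m_1}$ and $b_2:U_1\to U_2$ of $f^{m_2}$. They need not be continuous.

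By §3.3, there is $q$ such that both numbers $\hat\mu_i(\hat U_i\cap\hat f^{-n}\hat U_i)$ are bounded away from $0$ for large $n\in q\mathbb N$. Fix $k$. Let $\mathcal F_i(n)$ be the finite set of loops $g$ of $U_i$, of length $n$, such that
$$\Big|S_nu-n\int u\,d\mu_i\Big|\le \frac n{10k}\quad\text{on }g(U_i).$$
The oscillation of $S_nu$ on $g(U_i)$ is $o(n)$, uniformly in $g$. So Birkhoff's theorem and the Gibbs property give $\sum_{\mathcal F_i(n)}w\ge c$ for large $n\in q\mathbb N$, with $c>0$ independent of $k$.

Fix such a large $n$, and put $N=kn+m_1+m_2$. For $y\in U_1$, consider the points
$$g_1b_1g_2b_2(y),\qquad 1\le j<k,\quad g_1\in\mathcal F_1((k-j)n),\quad g_2\in\mathcal F_2(jn).$$
They lie in $U_1\cap f^{-N}y$. Different values of $j$ give values of $S_Nu$ at least $n/2$ apart. For equal $j$, different loops have disjoint compact images. So these points are $(N,\delta)$-separated, with $\delta>0$ independent of $y$.

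Their total weight is at least $(k-1)c^2e^{-(m_1+m_2)\|\phi\|_\infty}$, which exceeds $1$ for large $k$. Lemma 2.1(c) then gives $P(\phi)>0$, a contradiction. ∎

By Lemma 2.1(b), each ergodic equilibrium state gives full measure to $H$. It is therefore carried by a chart, and it is exact with finite period by §3.3.

**The bound on their number.** Take $k$ distinct ergodic equilibrium states of the original map, and lift them to ergodic measures $\mu_1,\dots,\mu_k$. Choose $y_i$ in the support of the image of $\hat\mu_i|_{\hat G}$ under $\hat x\mapsto x_0$. After rotating the lifts, all the $y_i$ lie in the same copy of $M$. By (2), every chart containing $y_i$ carries $\mu_i$.

Suppose that $\operatorname{dist}(y_1,y_2)<\rho$. Choose charts $U_i\ni y_i$ with $\operatorname{diam}(U_1\cup U_2)<\rho$. By recurrence, there is $\hat x\in\hat G$ with $x_0\in U_1$ and $x_{-n}\to x_0$ along a subsequence. For large $n$ in this subsequence, the branch sending $x_0$ to $x_{-n}$ maps $U_2$ into $U_1$. Thus $U_2\subset f^nU_1$. The same holds with the indices exchanged, contradicting Lemma 4.1.

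Hence the $y_i$ have pairwise distances at least $\rho$. Letting $\rho\uparrow\varepsilon$ and using compactness gives $k$ points with pairwise distances at least $\varepsilon$.

**Uniqueness and period one.** We prove these under the following assumption on the original map, which is weaker than topological exactness.

(E) *There is an open set $O$, of full measure for every equilibrium state, such that each nonempty open $W$ satisfies $f^nW\supset O$ for all large $n$.*

By (2), each ergodic equilibrium state of the extension is carried by a chart inside a copy of $O$. Lemma 4.1 shows that the extension has at most one equilibrium state, for every admissible $\ell$. So the original map has at most one.

If its period were $p>1$, take $\ell$ divisible by $p$. The measures $\frac1\ell\sum_jm_{j+r}\times\delta_j$, for $r=0,1$, would be distinct equilibrium states of the extension. Hence $p=1$. ∎

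## 5. Uniform frequency of hyperbolic times

**Lemma 5.1.** *For each $\eta>0$ there is $\delta>0$ with the following property. Let $Y\subset\overline U$ be closed with diameter at most $\delta$, and let $y\in Y$. Let $\mathcal F$ be a family of loops of length $n$ mapping $\overline U$ into $Y$. Then, for each $g\in\mathcal F$, at most $e^{(\kappa+\eta)n}$ loops $g'\in\mathcal F$ satisfy $\operatorname{dist}_n(gy,g'y)\le4\delta$.*

*Proof.* Suppose there are $N$ such loops. Their infinite compositions form a compact set on which $f^n$ is conjugate to the full shift on $N$ symbols. All the sets $f^jg'(Y)$, $j\le n$, have diameter at most $\delta$. So this compact set lies in $\Gamma_{6\delta}(p)$, where $p$ is the fixed point of $g$. Hence $\frac1n\log N\le h^*(6\delta)$. This settles the case $\kappa=h^*(f)$.

If $f$ is locally injective and $\delta$ is small, backward induction from $y$ gives $N=1$.

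Finally, let $f$ be $C^1$ and at most $D$-to-one. We have $|\det Df^n(gy)|\ge1$, and $|\det Df|$ is bounded. So there is $\zeta>0$, depending only on $f$ and $\eta$, such that $|\det Df(f^jgy)|<\zeta$ for at most $\eta n/\log(2D)$ indices $j<n$. At the other indices, $f$ is injective on the closed $4\delta$-ball about $f^jgy$, provided $\delta$ is small. Counting backward orbits of $y$ gives $N\le e^{\eta n}$. ∎

**Proposition 5.2.** *Assume (1). If $\mu_k$ are ergodic and $P_{\mu_k}\to0$, then $\liminf_k\hat\mu_k(\hat G)>0$.*

*Proof.* Suppose not. By Lemma 2.1(b) and §2.3, we may pass to a subsequence such that one basic chart $U$ carries every $\mu_k$ and $\hat\mu_k(\hat G)\to0$. Choose $L_k$ and $\eta_k\to0$ with $\mu_k(G_{L_k})<\eta_k$.

Fix $\eta>0$, take $\delta$ from Lemma 5.1, and assume $P_{\mu_k}>-\eta$ for all $k$. We construct a subset of $H^c$ with pressure at least $-\kappa-4\eta$. For small $\eta$, this contradicts (1).

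*Step 1: typical loops.* For $\nu_k$-almost every $a$, put $g=a_0\cdots a_{N-1}$ and $n=|g|$. The Shannon–McMillan–Breiman and Birkhoff theorems, together with (3), give
$$\log w(g)-\log\nu_k[g]=nP_{\mu_k}+o(n),\qquad n/N\to\int\tau\,d\nu_k .$$
Also, the orbit of $\Pi(a)\in g(U)$ visits $G_{L_k}$ with frequency less than $\eta_k$.

Take $N$ large, and restrict to a set of $a$ of measure at least $1/2$ on which these limits are uniform. There are $O(N)$ possible lengths $n$. Each $g(\overline U)$ lies in one of a fixed finite collection of closed subsets of $\overline U$ of diameter at most $\delta$. By pigeonholing, we obtain $n_k\ge kL_k$, such a closed set $Y_k$, and a family of loops of length $n_k$ with these properties:

- they map $\overline U$ into $Y_k$;
- their total weight is at least $e^{-2\eta n_k}$;
- each image $g(U)$ contains a point $z_g$ that visits $G_{L_k}$ at most $\eta_kn_k$ times before time $n_k$.

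Fix $y_k\in Y_k$. Repeatedly select a heaviest remaining loop $g$, and discard the other loops $g'$ with $\operatorname{dist}_{n_k}(gy_k,g'y_k)\le4\delta$. By Lemma 5.1, the selected family $\mathcal F_k$ satisfies
$$W_k:=\sum_{g\in\mathcal F_k}w(g)\ge e^{-(\kappa+3\eta)n_k}.$$
For distinct $g,g'\in\mathcal F_k$ and all $y,y'\in Y_k$,
$$\operatorname{dist}_{n_k}(gy,g'y')>2\delta.\tag{4}$$

*Step 2: these loops have few hyperbolic times.* Let $g\in\mathcal F_k$ and $z\in g(\overline U)$. Suppose $t\in[L_k,n_k]$ is a hyperbolic time for $z$, with branch $b$.

The set $f^tg(B)$ contains $f^tz$ and has diameter less than $\varepsilon-\rho$. So $b\circ f^tg$ is a branch over $B$. It agrees with $g$ at a point of $\overline U$, hence on all of $\overline U$. Therefore $b(f^tz_g)=z_g$.

The domain of $b$ contains a ball of radius greater than $\rho$ about $f^tz_g$. Thus $z_g\in G_t$, and so $f^{t-L_k}z_g\in G_{L_k}$. It follows that $z$ has at most $L_k+\eta_kn_k=o(n_k)$ hyperbolic times in $[1,n_k]$.

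*Step 3: concatenation.* Form an infinite composition of loops in stages. Stage $k$ consists of $kn_{k+1}$ independent random loops of $\mathcal F_k$, with probabilities $w(g)/W_k$, followed by one fixed loop of $\mathcal F_k$. Let $Z$ be the set of resulting limit points, and let $m$ be the law of the limit point. Up to time $n$, the fixed loops and the last incomplete loop occupy $o(n)$ iterates.

If $t$ is a hyperbolic time for $z$ and $s<t$, then $t-s$ is a hyperbolic time for $f^sz$. So Step 2 shows that the hyperbolic times of each $z\in Z$ have density zero. Thus $Z\subset H^c$.

Each random loop of stage $k$ is evaluated at a point of $Y_k$. By (4), all points of $Z\cap B_n(z,\delta)$ share with $z$ the random loops completed by time $n$. Hence
$$m(B_n(z,\delta))\le\exp\big(S_n\phi(z)+(\kappa+3\eta)n+o(n)\big).$$
Lemma 2.1(a) gives $P(\phi,Z)\ge-\kappa-4\eta$. ∎

## 6. Proof of Theorem A(2)

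We deduce exponential tails from the fact that nearly maximizing measures cannot escape from a chart. This is the viewpoint of strong positive recurrence in [BCS2].

**Lemma 6.1.** *Suppose that charts $(U,B)$ and $(U',B')$ carry a common measure. Then there are a loop $g$ of $U'$ and $t\ge1$ such that*
$$\hat f^t\big(\hat U'\cap\{x_0\in g(U')\}\big)\subset\hat U.$$

*Proof.* Take $\hat y\in\hat U'$ whose forward orbit visits both $\hat U$ and $\hat U'$ infinitely often. For a late visit $t$ to $\hat U$, the branch $b$ over $B$ of length $t$ sending $y_t$ to $y_0$ has image in $U'$.

The set $b(U)$ is a neighbourhood of $y_0$. It therefore contains $g(U')$ for a long loop $g$ of $U'$. If $\hat x\in\hat U'$ and $x_0\in b(U)$, composing the past branches of $\hat x$ with $b$ shows that $\hat f^t\hat x\in\hat U$. ∎

**Lemma 6.2.** *Assume (1). If $U$ carries measures $\mu_k$ with $P_{\mu_k}\to0$, then $\liminf_k\hat\mu_k(\hat U)>0$.*

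*Proof.* By Proposition 5.2 and (2), every subsequence has a further subsequence with $\hat\mu_k(\hat U')\ge\theta>0$ for one basic chart $U'$. Let $\nu_k'$ be the measures induced on $U'$, and take $g$ from Lemma 6.1. Then $\hat\mu_k(\hat U)\ge\theta\nu'_k[g]$. By Lemma 3.1, $\nu_k'[g]$ has a positive limit. ∎

Let $P_U(\phi)$ be the supremum of $P_\mu$ over the measures carried by $U$.

**Existence.** By the variational principle and Lemma 2.1(b), some basic chart has $P_U(\phi)=0$. By Lemmas 6.2 and 3.1, every such chart carries an equilibrium state.

**Exponential tails.** Let $P_U(\phi)=0$, and put $Z_n=\sum_{a\in\mathcal A,\,|a|=n}w(a)\le1$. This is a finite sum. Suppose that $\frac1n\log Z_n\to0$ along a sequence $n\to\infty$.

Take the Bernoulli measure with weights $w(a)/Z_n$ on the letters of length $n$. Perturb it slightly so that the letters of $g_*$ also have positive weight. The resulting measure $\nu_n$ is concentrated on $\Sigma$ and satisfies
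$$h_{\nu_n}+\int\Phi\,d\nu_n\ge\log Z_n-1,\qquad\int\tau\,d\nu_n\ge n-1.$$
By (3), the corresponding measures have $P_{\mu_n}\to0$ and $\hat\mu_n(\hat U)\to0$. This contradicts Lemma 6.2.

So $\nu_\Phi(\tau=n)\le CZ_n$ decays exponentially. The statistical assertions follow from §3.3.

**Analyticity.** Let $P_U(\phi)=0$, and let $\bar u=S_\tau u\circ\Pi$. We have $|\bar u|\le\|u\|_\infty\tau$, and $\bar u$ is uniformly Hölder on the cylinders $[a]$. By the exponential tails, the transfer operators of $\Phi+t\bar u-s\tau$ form an analytic family for complex $(t,s)$ near $0$.

The spectral gap makes their pressure $\mathcal P(t,s)$ analytic, and $\partial_s\mathcal P(0,0)=-\int\tau\,d\nu_\Phi\ne0$. Let $s_U(t)$ be the analytic solution of $\mathcal P(t,s)=0$. The inequality $D(\nu)\ge0$ for this induced potential, together with (3), gives $P_U(\phi+tu)=s_U(t)$. The supremum is attained by the measure inducing the corresponding Gibbs measure.

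For small $t$, Lemma 2.1(b) shows that nearly maximizing ergodic measures for $\phi+tu$ are carried by basic charts. Charts with $P_U(\phi)<0$ do not contribute. Hence $P(\phi+tu)=\max_Us_U(t)$, over the basic charts with $P_U(\phi)=0$.

Suppose that $U$ and $U'$ carry the same equilibrium state. Gibbs measures charge every cylinder, so Lemma 6.1 gives $s_{U'}\le s_U$. By symmetry, $s_{U'}=s_U$. Rotating a chart does not change $s_U$. So if the original map has a unique equilibrium state, all the functions $s_U$ coincide near $0$. ∎

## 7. Proof of Theorem B

Small horseshoes are a classical way to destroy measures of maximal entropy; see [Bu, Ru]. We arrange them so that the zero potential is hyperbolic. Let $b_n=\lfloor8^n/(n+1)^2\rfloor$, and define $f$ as follows.

- On $[0,\frac12]$, put $f(x)=2x$.
- On $[\frac12,\frac58]$, put $f(x)=5-8x$.
- On $[\frac34-2^{-n-2},\frac34-2^{-n-3}]$, for $n\ge1$, the graph consists of $b_n$ congruent symmetric tents with base at height $0$ and peak at height $2^{-n}$.
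- On $[\frac34,1]$, put $f(x)=4x-3$.

The map is continuous, and all slopes have modulus at least $2$. Let $X_0$ be the countable set of points eventually mapped to the fixed points $0$ and $1$.

**Returns.** Outside $X_0$, every orbit visits $Y=(\frac12,1)$ infinitely often. In $Y$ there are two laps with image $(0,1)$, and $2b_n$ laps with image $(0,2^{-n})$ for each $n\geq1$. A lap with image $(0,2^{-n})$, $n\ge0$, contains one full branch of the first return map to $Y$ for each return time $\tau\ge n+1$.

The inverses of all first return and first entry branches extend affinely to maps of $(0,1)$ into itself, contracting by at least $2$ at each step. So if $x\notin X_0$ and $f^tx\in Y$ with $t\ge1$, a branch over $(0,1)$ with $\sigma=\frac12$ sends $f^tx$ to $x$. In particular, $f$ is topologically exact.

**Entropy.** The tents give $h_{\rm top}(f)\ge\frac1{n+1}\log(2b_n)\to\log8$. Summing over first return branches,
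$$s:=\sum8^{-\tau}=\frac87\Big(\frac28+\sum_{n\ge1}2b_n8^{-n-1}\Big)\le\frac{\pi^2}{21}<1.$$

Let $\mu$ be ergodic with positive entropy. Then $\mu(X_0)=0$ and $\mu(Y)>0$. The partition into return branches is generating for the first return map. By Jensen's inequality and Kac's formula, its entropy for the normalized restriction of $\mu$ is at most $\mu(Y)^{-1}\log8+\log s$. Abramov's formula gives
$$h_\mu(f)\le\log8+\mu(Y)\log s<\log8 .$$
Hence $h_{\rm top}(f)=\log8$, and this value is not attained.

**Hyperbolicity.** For $x\notin X_0$, every positive time at which the orbit visits $V=(\frac12,\frac78)$ is a $(\frac12,\frac18)$-hyperbolic time. So every $x\in H^c$ visits $V$ with density zero. Every limit of its empirical measures therefore vanishes on $V$.

Every orbit outside $X_0$ enters $V$, because $1-f(x)=4(1-x)$ on $[\frac78,1]$. So these limit measures are supported on $\{0,1\}$ and have zero entropy. By [B2, Theorem 2], the set of points having an empirical limit measure of entropy at most $t$ has entropy at most $t$. Thus $P(0,H^c)=0$.

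Finally, $\kappa(f)\le h_{\rm top}(f)$, and strict inequality would contradict Theorem A(2). ∎

## 8. Viana maps

### 8.1. Geometry

As in [AOS], let
$$f_0(s,x)=(ds,\ a_0+\alpha b(s)-x^2).$$
Here $d\ge16$, $b$ is a Morse function, $\alpha>0$ is small, and $a_0<2$ is close to $2$ with $0$ preperiodic for $a_0-x^2$. A **Viana map** is a map $f$ sufficiently $C^3$-close to $f_0$ on $M=S^1\times I$, where $I\subset(-2,2)$ is a compact interval containing $0$ and $f(M)\subset\operatorname{int}M$. We use two published facts.

**(V1)** [V, §2.5]. There is a continuous $\pi:M\to S^1$ with $\pi f=E\pi$, such that $(\pi,x)$ is a homeomorphism onto $S^1\times I$. Its fibres are nearly vertical $C^1$ graphs over $I$, tangent to a continuous vector field $\mathbf e=(\xi,1)$ with $\xi$ small.

**(V2)** [AV, Theorem C]. Put $\Lambda=\bigcap_nf^nM$. Each nonempty open set $W$ satisfies $f^nW=\Lambda$ for all large $n$.

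Write $Df\,\partial_s=A\partial_s+A'\mathbf e$ and $Df\,\mathbf e=\lambda\mathbf e$. These coefficients are continuous, with $A\ge15$, $|A'|\le1$ and $|\lambda|\le5$. Put $\psi=\log|\lambda|\in[-\infty,2]$. The Lyapunov exponents of an ergodic measure are $\int\log A\,d\mu>0$ and $\int\psi\,d\mu$.

The Jacobian $J=\det Df=A\lambda$ is $C^1$-close to the function $-2d\cdot x$. So it is Lipschitz and strictly monotone on each fibre. The critical set $\mathcal C=\{J=0\}$ meets each fibre once, and $f$ is injective on each of the two halves of a fibre.

The **adapted metric** is the length metric of the norm $\|u\partial_s+v\mathbf e\|=|u|+|v|$. On a fibre, it is the difference of the $x$-coordinates. Since $|\lambda|+|A'|\le A$, we have $\|Df^{-1}\|=1/|\lambda|$. We write $z_j=f^jz$.

Let $Q=S^1\times(-\frac32,\frac32)$. Call a preimage under $f^n$ *regular* if $Df^n$ is invertible there.

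**Lemma 8.1.**

(a) *Every $y\in Q$ has two regular $f^2$-preimages in $Q$ in each of the $d^2$ fibres over $E^{-2}\pi y$. At these preimages, $|\det Df^2|$ is bounded below. In particular, $Q\subset\Lambda$.*

(b) *Every orbit meets $Q$.*

(c) *Let $p$ be a periodic point whose orbit avoids $\mathcal C$, and let $W$ be open and nonempty. For every large $m$, the point $p$ has two distinct regular $f^m$-preimages in $W$ that lie in the same fibre.*

*Proof.* (a) The second iterate of $2-x^2$ maps each of $(-\sqrt2,0)$ and $(0,\sqrt2)$ diffeomorphically onto $(-2,2)$. The fibre maps of $f$ are uniformly $C^1$-close to $2-x^2$.

(b) An orbit avoiding $Q$ has $x\le-\frac32$ from time $1$ on. In that region, the second component $f_2$ satisfies $\partial_xf_2>1$. Hence
$$f_2(s,x)-x\ge f_2(s,\min I)-\min I\ge c>0,$$
which cannot hold along a whole orbit.

(c) Take $k$ with $f^kW=\Lambda$. The critical values of $f^k$ meet each fibre in at most $(2d)^k$ points. Choose $p'\in Q$ on the orbit of $p$, with $f^rp'=p$.

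By (a), $p'$ has $2^j$ regular $f^{2j}$-preimages in $Q$ lying in one fibre. For large $j$, more than $d^k$ of these are regular values of $f^k$. Each has an $f^k$-preimage in $W$, and two of those preimages share a fibre. This handles $m=k+2j+r$. Using also $k+1$ covers every large $m$. ∎

**Lemma 8.2.** $h^*(f)=0$.

*Proof.* For small $\delta$, the set $\Gamma=\Gamma_\delta(z)$ lies in one fibre, because $E$ is expansive. Call $j$ *critical* if the closed fibre interval of radius $\delta$ about $z_j$ meets $\mathcal C$. On this interval, $f$ is $C\delta$-Lipschitz if $j$ is critical. Otherwise it is monotone and $5$-Lipschitz. Let $v(m)$ count the critical times $j<m$.

Given $\eta>0$, take $\delta$ with $5(C\delta)^\eta\le1$. Given $n$, let $m\le n$ be maximal with $v(m)\le\eta m$. For $m<j\le n$ we have $v(j)-v(m)>\eta(j-m)$, so $f^{j-m}$ is $1$-Lipschitz on $f^m\Gamma$.

Moreover, $\Gamma$ splits into $2^{v(m)}$ sets on each of which $f,\dots,f^m$ are monotone. An $(n,\delta')$-separated subset of $\Gamma$ therefore has at most $2^{\eta n}(1+2(n+1)\delta/\delta')$ points. Thus $h^*(\delta)\le\eta\log2$. ∎

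For $L\in\mathbb N$, define $\psi_L=2\psi$ where $\psi\le-2L$, and $\psi_L=\psi$ elsewhere. Then $\psi_L\le\min(\psi,2\psi+2L)$. The next lemma is a variant of the construction of hyperbolic times in [ABV].

**Lemma 8.3.** *Given $c>0$ and $L$, there is $\varepsilon>0$ such that every $z\in\operatorname{int}M$ with $\limsup\frac1nS_n\psi_L(z)>2c$ lies in $H(e^{-c},\varepsilon)$.*

*Proof.* The derivative $Df$ is Lipschitz, $\|Df^{-1}\|=1/|\lambda|$, and $\lambda=J/A$ with $A$ uniformly continuous. So the inverse function theorem gives $c_0>0$ with the following property. At each $y\in f(M)\setminus\mathcal C$, the map $f$ has a local inverse on $B(fy,c_0e^{2\psi(y)})$ with Lipschitz constant $e^{c-\psi(y)}$.

Since $\psi_L\le2$, Pliss's lemma shows that the integers $n$ satisfying
$$S_k\psi_L(z_{n-k})\ge2ck\qquad(1\le k\le n)$$
have positive upper density. For such an $n$, pull back $B(z_n,\varepsilon)$ along the orbit, where $\varepsilon=c_0e^{-2L}$. We have
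$$2\psi(z_{n-k})+S_{k-1}\psi(z_{n-k+1})\ge2ck-2L.$$
After $k-1$ steps, the pullback therefore has radius at most
$$\varepsilon\exp\big(c(k-1)-S_{k-1}\psi(z_{n-k+1})\big)\le c_0e^{2\psi(z_{n-k})}.$$
So the next pullback is defined, and the composition of $k$ steps is $e^{-ck}$-Lipschitz. The point $z_0$ need not lie in $f(M)$, but for large $n$ the last pullback also lies within the domain of its local inverse. ∎

### 8.2. Theorem C: (2) implies (3)

The use of neutral orbit segments below is inspired by [BCS1].

An *arc of generation $n$* is an arc $[id^{-n},(i+1)d^{-n}]$. Summing over these arcs $\omega$, we have
$$\limsup_n\frac1n\log\sum_\omega\max_{\pi^{-1}\omega}e^{S_n\phi}\le P_0(\phi).\tag{5}$$
To see this, extend $f$ by recording a $d$-ary expansion of $\pi z$, and choose a maximizing point for each word of $n$ digits. Apply Misiurewicz's proof of the variational principle [W, Theorem 9.10] to these points and the clopen partition by the first digit. It gives an invariant measure for which the entropy of the digit process plus $\int\phi$ is at least the left side of (5). The digit coding is at most two-to-one, so it preserves entropy.

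For $Z\subset M$, let $R_n(Z,\delta)$ be the infimum of $\sum_X\sup_Xe^{S_n\phi}$ over finite covers of $Z$ by sets $X$ of $\operatorname{dist}_n$-diameter at most $\delta$. Then
$$R_{m+n}(Z\cap f^{-m}Z',\delta)\le R_m(Z,\delta)\,R_n(Z',\delta).\tag{6}$$
For $\chi>0$, let $\mathcal N_n(\chi)=\{z:S_j\psi(z)\le\chi j\text{ for }1\le j\le n\}$.

**Lemma 8.4.** *For every $\delta>0$,*
$$\limsup_n\tfrac1n\log R_n(\mathcal N_n(\chi),\delta)\le P_0(\phi)+\chi .$$
*Also, $P(\phi,\partial M)\le P_0(\phi)$.*

*Proof.* Fix $\eta>0$ and a sufficiently small $\delta_1<\delta/3$.

*Reduction to one fibre.* Choose one fibre over each arc of generation $n+n_0$. For $z$ over that arc, let $z^*$ be the point of the chosen fibre with the same $x$-coordinate.

The cone $|v|\le|u|/2$ is invariant, and $Df$ expands its vectors by at least $10$. The $n$-th image of the horizontal segment from $z$ to $z^*$ is tangent to this cone and lies over an arc of length $d^{-n_0}$. By (V1), its length is at most $\delta_1$ if $n_0$ is large, independently of $n$. Hence
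$$\operatorname{dist}(z_j,z_j^*)\le\delta_110^{j-n}\qquad(0\le j\le n).$$
For $z\in\partial M$ there are only two points $z^*$ per arc. So (5) gives the assertion about $\partial M$.

Since $\lambda=J/A$ and $\delta_1$ is small,
$$|\lambda(z_j^*)|\le e^{2\eta}\max\big(|\lambda(z_j)|,10^{j-n}\big).$$
A factor $10^{j-n}$ outweighs all later factors before time $n$, each of which is at most $5$. It follows that $z\in\mathcal N_n(\chi)$ implies $z^*\in\mathcal N_n(\chi+2\eta)$.

*Counting in a fibre.* Fix a large integer $K>2/\eta$, and let $n\ge K$. Put $k_j=0$ if $\psi(z_j)>-K$, and $k_j=\min(2n,\lfloor-\psi(z_j)\rfloor)$ otherwise. Let $j_*$ be the first index below $n$ at which $k_0+\dots+k_{j_*}\ge2n$, or $n-1$ if there is none. The *label* of $z$ is $(k_0,\dots,k_{j_*})$.

A label has at most $2n/K+1$ nonzero entries, and their sum is at most $4n$. It is determined by their positions and partial sums. So there are at most $e^{\eta n}$ labels when $K$ and $n$ are large.

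Let $z,z'\in\mathcal N_n(\chi+2\eta)$ have the same fibre and the same label. Put $r_j=\operatorname{dist}(z_j,z'_j)$. Since $J$ is monotone on fibres, as long as $r_j\le\delta_1$ we have
$$r_{j+1}\le e^\eta\max(|\lambda(z_j)|,|\lambda(z'_j)|)\,r_j .$$
For $j<j_*$, the values $\psi(z_j)$ and $\psi(z_j')$ differ by at most $1$ if $k_j>0$. They differ by at most $\eta$ if $k_j=0$, provided $\delta_1$ is small in terms of $K$. So for $j\le j_*$,
$$r_j\le r_0\exp\big(S_j\psi(z)+2\eta j+2n/K\big)\le r_0e^{(\chi+5\eta)n}.$$
For $j_*<j<n$, we have $r_j\le r_0e^{\eta n}5^ne^{-2n}\le r_0e^{\eta n}$.

By induction, $r_0\le\delta_1e^{-(\chi+5\eta)n}$ implies $\operatorname{dist}_n(z,z')\le\delta_1$. Thus the part of $\mathcal N_n(\chi)$ over each arc splits into $Ce^{(\chi+6\eta)n}$ sets of $\operatorname{dist}_n$-diameter at most $\delta$. Apply (5), and let $\eta\to0$. ∎

Now assume $P_0(\phi)<P:=P(\phi)$. Choose $\chi\in(0,1]$ with $P_0(\phi)+2\chi\le P$. Put $\beta=\chi/40$ and $\eta=\beta\chi/4$. By Lemmas 8.2 and 8.4, there are $\delta>0$ and $C\ge1$ such that $h^*(\delta)<\eta$ and, for all $n$,
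$$R_n(M,\delta)\le Ce^{(P+\eta)n},\qquad R_n(\mathcal N_n(\chi),\delta)\le Ce^{(P-\chi+\eta)n}.$$

Call an integer interval $[s,t)$ *neutral* for $z$ if $z_s\in\mathcal N_{t-s}(\chi)$. The union of two overlapping or adjacent neutral intervals is neutral. So the union of all neutral subintervals of $[0,N)$ of length at least $L$ splits into maximal neutral intervals, which we call *blocks*. Let $X_N$ be the set of points whose blocks have total length at least $\beta N$.

**Points with many blocks have small pressure.** There are at most $N/L$ blocks. Summing over their possible positions and using (6),
$$R_N(X_N,\delta)\le C^{2N/L+1}\sum_{i\le2N/L}\binom{N+1}{i}\,e^{(P-\beta\chi+\eta)N}.$$
Fix $L$ so large that this is at most $e^{(P-\beta\chi+2\eta)N}$ for large $N$.

Since $h^*(\delta)<\eta$, Bowen's estimate [B1, §2] applies: for every $\delta'>0$, a set of $\operatorname{dist}_N$-diameter at most $\delta$ can be covered by $C(\delta')e^{\eta N}$ Bowen balls of radius $\delta'$. Relative pressure is countably stable, so the set $Z=\bigcup_k\bigcap_{N\ge k}X_N$ satisfies
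$$P(\phi,Z)\le P-\beta\chi+3\eta<P .$$

**The other interior points lie in $H$.** Let $z\in\operatorname{int}M\setminus Z$. Take an arbitrarily large $N>L/\beta$ with $z\notin X_N$. Let $N'$ be the first maximizer of $S_j\psi(z)-\chi j$ on $0\le j\le N$.

The interval $[N',N)$ is empty or neutral, so $N'\ge(1-\beta)N\geq N/2$. Also, $S_{N'}\psi(z)\ge\chi N'$. By the choice of $N'$, every neutral interval $[s,t)$ with $s<N'$ has $t<N'$.

Suppose $j<N'$ and $\psi(z_j)\le-2L$. Since $\psi\le2$, the interval $[j,j+L)$ is neutral. So $j$ lies in a block ending before $N'$.

For such a block $[s,t)$, maximality gives $\sum_{j=s}^t\psi(z_j)>0$. Hence the negative values of $\psi$ in the block have total modulus at most $2(t-s+1)\le4(t-s)$. It follows that
$$S_{N'}\psi_L(z)\ge\chi N'-4\beta N\ge\tfrac45\chi N'.$$
Lemma 8.3 gives $z\in H(e^{-\chi/4},\varepsilon)$, with $\varepsilon$ independent of $z$.

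Therefore $H^c\subset Z\cup\partial M$, and $P(\phi,H^c)<P$. ∎

### 8.3. Theorem C: (3) implies (1), and (1) implies (2)

At a hyperbolic time $n$ we have $S_n\psi\ge-n\log\sigma$. So (3) implies (1), by Lemma 2.1(b).

Assume (1), and suppose that $P_0(\phi)=P(\phi)$. The functional defining $P_0$ is affine and upper semicontinuous, so it is maximized by an ergodic $\mu$. Then $\mu$ is an equilibrium state, and
$$h_\mu(f)=h_{\pi_*\mu}(E).\tag{7}$$
By assumption $\int\psi\,d\mu>0$, so $\int\psi_L\,d\mu>0$ for large $L$. Lemma 8.3 gives $\mu(H(\sigma^2,\varepsilon))=1$ for some $\sigma<1$ and $\varepsilon>0$.

Apply §§2–3 with rate $\sigma$, and lift $\mu$ to the cyclic extension. The set $\hat G$ defined with the stronger rate $\sigma^2$ has positive measure. Choose a small interior chart $U$, with $\pi(U)$ contained in a proper arc, over which this set has positive measure. By Lemma 3.1, $\mu$ induces the Gibbs measure $\nu_\Phi$ on this chart.

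**Two loops over the same base branch.** By recurrence, there is a loop $g_0$ with rate $\sigma^2$ and $g_0(\overline U)\subset U$. Its fixed point $p\in U$ is periodic. Its orbit avoids $\mathcal C$, because $g_0$ is a Lipschitz local inverse of $f^{|g_0|}$.

Apply Lemma 8.1(c) with $m$ divisible by $\ell$. We obtain local inverses $b,b'$ of $f^m$ near $p$, such that $b(p)$ and $b'(p)$ are distinct points of $U$ in the same fibre. Since $E^m$ is a covering, $\pi b=\pi b'$ near $p$.

For large $k$, the maps $g=bg_0^k$ and $g'=b'g_0^k$ are loops with rate $\sigma$: the stronger contraction of $g_0^k$ absorbs the Lipschitz constants of the $m$ added steps. They are distinct, have the same length $n$, and satisfy $\pi g=\pi g'$.

Every loop $a$ sends points of $U$ in a common fibre to points in a common fibre. Indeed, $U$ is connected, so $\pi a=\iota\circ\pi$ for an inverse branch $\iota$ of $E^{|a|}$.

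**The contradiction.** In $\mathcal A^{\mathbb Z}$, replace an occurrence of $g$ at position $0$ by $g'$. By the Gibbs property, this bijection $[g]\to[g']$ preserves null sets in both directions. Project back to the natural extension of the original map. Every set of full $\hat\mu$-measure then contains two points $\hat z,\hat z'$ with
$$z_0\ne z_0',\qquad z_n=z'_n,\qquad \pi z_j=\pi z'_j\quad\text{for all }j\in\mathbb Z.\tag{8}$$

Let $\mathcal B$ be the partition by the first $d$-ary digit of $\pi z_0$. Let $\mathcal S$ be the partition into $\{J>0\}$ and $\{J\le0\}$. Pinsker's formula and (7) give
$$H_{\hat\mu}\Big(\mathcal S\ \Big|\ \bigvee_{j\ge1}\hat f^{-j}\mathcal S\vee\bigvee_{j\in\mathbb Z}\hat f^{-j}\mathcal B\Big)=h_\mu(f,\mathcal B\vee\mathcal S)-h_\mu(f,\mathcal B)=0 .$$
So, on an invariant set of full measure, each $\mathcal S$-symbol is determined by the later ones and the base orbit.

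Take a pair as in (8) from this set, and consider the last time $j$ with $z_j\ne z'_j$. These two points lie in the same fibre and have the same image. Hence they have different $\mathcal S$-symbols, although their later symbols and base orbits agree. This contradiction proves (2). ∎

### 8.4. The remaining assertions of Theorem C

Assume the equivalent conditions. Since $\kappa(f)=0$, Theorem A(2) applies.

Let $O=\operatorname{int}\Lambda$. By Lemma 8.1, each ergodic equilibrium state $\mu$ satisfies $\mu(O)\ge\mu(Q)>0$. Also, $\mu(\mathcal C)=0$ and $f(O\setminus\mathcal C)\subset O$, so $\mu(O)=1$. By (V2), condition (E) of §4 holds. This gives uniqueness and period $1$, and hence analyticity.

The first sufficient condition follows from $P_0(\phi)\le\log d+\max_\mu\int\phi\,d\mu$.

For the second, let $\phi=u\circ\pi+v$, and let $P_E(u)$ be the pressure of $u$ for $E$. By Lemma 8.1(a), a point $y\in Q$ has $2^n$ preimages under $f^{2n}$ in each fibre over $E^{-2n}\pi y$. Their orbit segments stay uniformly away from $\mathcal C$, so they are $(2n,\delta)$-separated for a fixed $\delta>0$. Therefore
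$$P(\phi)\ge P_E(u)+\tfrac12\log2+\inf v>P_E(u)+\sup v\ge P_0(\phi).$$
This completes the proof of Theorem C. ∎

## References

[ABV] J. F. Alves, C. Bonatti, M. Viana, *SRB measures for partially hyperbolic systems whose central direction is mostly expanding*, Invent. Math. 140 (2000).

[AOS] J. F. Alves, K. Oliveira, E. Santana, *Equilibrium states for hyperbolic potentials via inducing schemes*, arXiv:2003.11620.

[ARS] S. M. Afonso, V. Ramos, J. Siqueira, *Equilibrium states for non-uniformly hyperbolic systems: statistical properties and analyticity*, arXiv:1908.00066.

[AV] J. F. Alves, M. Viana, *Statistical stability for robust classes of maps with non-uniform expansion*, Ergodic Theory Dynam. Systems 22 (2002).

[B1] R. Bowen, *Entropy-expansive maps*, Trans. Amer. Math. Soc. 164 (1972).

[B2] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).

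[BCS1] J. Buzzi, S. Crovisier, O. Sarig, *Continuity properties of Lyapunov exponents for surface diffeomorphisms*, Invent. Math. 230 (2022).

[BCS2] J. Buzzi, S. Crovisier, O. Sarig, *Strong positive recurrence and exponential mixing for diffeomorphisms*, preprint (2025).

[BK] M. Brin, A. Katok, *On local entropy*, Lecture Notes in Math. 1007, Springer, 1983.

[Bu] J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997).

[DL] A. Delplanque, H. Li, *Strong positive recurrence for strongly entropy expanding maps*, arXiv:2610.29814.

[IR] I. Inoquio-Renteria, J. Rivera-Letelier, *A characterization of hyperbolic potentials of rational maps*, arXiv:1109.0646.

[K] S. Kadyrov, *Effective uniqueness of Parry measure and exceptional sets in ergodic theory*, Monatsh. Math. 178 (2015).

[Li] K. Li, *Unique equilibrium states for Viana maps with small potentials*, arXiv:2508.00136; *Thermodynamic formalism for partially hyperbolic endomorphisms with critical set*, arXiv:2610.34068.

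[MU] R. D. Mauldin, M. Urbański, *Graph Directed Markov Systems*, Cambridge University Press, 2003.

[Pe] Ya. Pesin, *Dimension Theory in Dynamical Systems*, University of Chicago Press, 1997.

[Pi] V. Pinheiro, *Expanding measures*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011).

[PV] V. Pinheiro, P. Varandas, *Thermodynamic formalism for expanding measures*, arXiv:2202.05019.

[R] J. Rivera-Letelier, *A connecting lemma for rational maps satisfying a no-growth condition*, Ergodic Theory Dynam. Systems 27 (2007).

[Ru] S. Ruette, *Mixing $C^r$ maps of the interval without maximal measure*, Israel J. Math. 127 (2002).

[RV] V. Ramos, M. Viana, *Equilibrium states for hyperbolic potentials*, Nonlinearity 30 (2017).

[S] O. Sarig, *Existence of Gibbs measures for countable Markov shifts*, Proc. Amer. Math. Soc. 131 (2003).

[V] M. Viana, *Multidimensional nonhyperbolic attractors*, Publ. Math. IHÉS 85 (1997).

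[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.

[Y] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999).
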